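# Universality of pseudo-marginal Markov chain Monte Carlo algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pseudo-marginal algorithm turns nonnegative unbiased estimates of a likelihood into an exact Markov chain. We prove a converse. On an infinite state space, if any ergodic Markov chain algorithm is exact for all problems with a given type of noise, then a nonnegative unbiased estimator exists, and so does a pseudo-marginal algorithm. We also show that, for likelihoods bounded above and below, a pseudo-marginal algorithm is within a constant factor of the best worst-case efficiency of any sampling method, exact or not. We then decide when exact algorithms exist for unbounded noise with a known tail bound $T$. For signed estimates of the likelihood, they exist if and only if $\int T<\infty$, and the canonical Monte Carlo rate is attainable if and only if $\int\sqrt T<\infty$. For estimates of the log-likelihood, they exist if and only if $T$ decays exponentially. In particular, a relative moment bound of any order above two removes the sign problem, with finite variance and finite expected cost.

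## 1. Introduction

Consider a target distribution

$$\pi(dx)\propto L(x)\,\lambda(dx),$$

where $\lambda$ is a known probability measure on a standard Borel space $\mathsf X$, and the likelihood $L$ cannot be evaluated. Suppose that at each $x$ we can simulate a variable $H_x\ge0$ with mean $L(x)$. The *pseudo-marginal algorithm* [2, 4] stores a pair $(x,h)$, draws $y\sim q(x,\cdot)$ and $H_y$, and moves to $(y,H_y)$ with probability

$$\min\Big\{1,\ \frac{H_y}{h}\,\frac{\lambda(dy)q(y,dx)}{\lambda(dx)q(x,dy)}\Big\}. \tag{1}$$

Its kernel $\tilde P$ has an invariant distribution with marginal exactly $\pi$. Andrieu and Vihola [3] related its rate of convergence and asymptotic variance to the *weights* $H_x/L(x)$ and to the *marginal algorithm*, which uses $L$ itself. Later work gave general subgeometric rates [1], conditions for finite variance [8, 24] and tuning rules [9, 25].

This theory takes $H_x$ as given. Often one can only simulate a variable $Y$ whose mean $m$ determines the likelihood, in one of the following ways:

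- $L=m$, but $Y$ may be negative, as after debiasing a discretisation [23];
- $L=e^m$, as when a log-likelihood is subsampled;
- $L=1/m$, as when a normalising constant is estimated.

Jacob and Thiery [16] proved that, without further information on $Y$, none of these admits a nonnegative unbiased estimator of $L$. The positive results we know of require an almost sure bound on $Y$ [11, 16], or noise of a known parametric form [5]. Otherwise one samples from a different distribution and corrects with signs [18, 22].

This leaves two questions. First, there are exact algorithms built on other principles, such as the penalty method [5] and Barker's algorithm with a Bernoulli factory [14]. Can some algorithm succeed where every pseudo-marginal algorithm fails, or be much more efficient? Second, how much must one know about the noise in order to sample exactly? We answer both questions for algorithms which access $L$ through noisy pointwise queries.

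### Existence

In Section 2 we allow any Markov chain, with arbitrary auxiliary variables and adaptive queries, reversible or not. We show that such a chain can be exact for a class of noise distributions only if the class admits a nonnegative unbiased estimator (Theorem 4). Nothing is assumed about the class. The impossibility results of [16] therefore extend from estimators to all exact Markov chain algorithms (Corollary 5). The theorem fails on finite state spaces (Remark 6).

### Efficiency

In Section 3 we drop exactness and the Markov property, and allow any method which returns a probability measure. If its mean square error after $n$ queries is at most $V/n$, uniformly over problems, then there is an *exactly* unbiased nonnegative estimator with relative variance at most one and cost $O(V)$. Consequently, a pseudo-marginal algorithm is minimax optimal up to a constant (Theorem 10 and Corollary 11).

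### Unbounded noise

In Section 4 we construct a nonnegative unbiased estimator from signed, unbounded estimates, and obtain the two integral tests stated in the abstract (Theorem 12). When $\int\sqrt T<\infty$, the estimator has asymptotically the cost and the variance of a sample mean. Section 5 treats log-likelihoods and normalising constants. For instance, subexponential noise of scale $\sigma$ and unknown distribution in the log-likelihood can be handled exactly with $O(1+\sigma^2)$ queries per iteration on average (Theorem 16).

We discuss central limit theorems and the scope of the results in Section 6.

## 2. Necessity of nonnegative unbiased estimators

We first describe what an algorithm knows and what it may do.

**Definition 1.** A *model* is a nonempty set $\mathcal Q$ of probability measures on a standard Borel space $\mathsf Y$, together with a function $F:\mathcal Q\to(0,\infty)$. A *problem* is a Markov kernel $\omega=(Q_x)_{x\in\mathsf X}$ with $Q_x\in\mathcal Q$, such that $L(x):=F(Q_x)$ is measurable and $\lambda$-integrable. Its target is $\pi_\omega\propto L\lambda$. A *query* at $x$ returns an independent draw from $Q_x$.

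**Definition 2.** Let $Y_1,Y_2,\ldots$ be independent with law $Q$, and let $U$ be an independent uniform variable. An *estimator* $(N,H)$ consists of a stopping time $N\ge0$ of the filtration $\sigma(U,Y_1,\ldots,Y_n)$, almost surely finite for each $Q\in\mathcal Q$, and a measurable function $H\ge0$ of $(U,Y_1,\ldots,Y_N)$. It is *unbiased* for $G:\mathcal Q\to[0,\infty)$ if $\mathbb E_QH=G(Q)$ for all $Q\in\mathcal Q$. In that case we call $G$ *estimable*.

Estimators are thus nonnegative unless we call them signed. We write $\|\mu-\nu\|:=\sup_A|\mu(A)-\nu(A)|$.

**Definition 3.** An *algorithm* consists of a standard Borel space $\mathsf E$, an initial state $e_0$, a measurable map $\xi:\mathsf E\to\mathsf X$ and a measurable update rule. These may depend on the model, but not on the problem. Given the current state and fresh random numbers, the rule makes adaptively chosen queries, almost surely finitely many, and returns the next state. This defines a Markov kernel $K_\omega$ for each problem $\omega$.

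The algorithm is *exact* if, for every problem, $K_\omega$ has an invariant probability $\mu_\omega$ whose image under $\xi$ is $\pi_\omega$, and

$$\|K_\omega^n(e,\cdot)-\mu_\omega\|\to0\qquad\text{for }e=e_0\text{ and for }\mu_\omega\text{-almost every }e.$$

No rate of convergence, bound on the cost or uniformity over problems is required.

**Theorem 4.** *Suppose $\lambda$ is not supported on a finite set. A model $(\mathcal Q,F)$ admits an exact algorithm if and only if $F$ is estimable. In that case it admits an exact pseudo-marginal algorithm.*

*Proof.* If $F$ is estimable, use (1) with $q(x,\cdot)=\lambda$ on $\mathsf E=\mathsf X\times(0,\infty)$. This is an independence sampler whose proposal dominates its target, so it converges from every state [26].

Conversely, suppose an exact algorithm is given. We show that $F$ is the supremum of countably many estimable functions. This suffices by Lemma 18 in Appendix A.

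Fix $Q_*\in\mathcal Q$, and rescale $F$ so that $F(Q_*)=1$. Choose disjoint sets $B_k$, $k\ge1$, with $0<\lambda(B_k)\le4^{-k}$, and put

$$\mathcal Q_k:=\{Q\in\mathcal Q:F(Q)\le2^k\},\qquad \Omega:=\prod_{k\ge1}\mathcal Q_k,\qquad D_j:=\bigcup_{k>j}B_k.$$

We identify $\omega\in\Omega$ with the problem that has $Q_x=\omega_k$ on $B_k$ and $Q_x=Q_*$ elsewhere. Let $[\omega]_j$ be the set of sequences which agree with $\omega$ in the first $j$ coordinates. These cylinders form a base for a completely metrisable topology on $\Omega$. Fix $\varepsilon\in(0,1/5)$.

*Step 1: a cylinder on which the invariant distribution is almost constant.* For $\omega'\in[\omega]_j$, the runs under $\omega$ and $\omega'$ can be coupled to agree until the first query in $D_j$. A run of $n$ steps makes finitely many queries, and $D_j\downarrow\emptyset$. Hence $\omega\mapsto K^n_\omega(e_0,\cdot)$ is continuous in total variation. The sets

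$$\Omega_n:=\big\{\omega:\|K^i_\omega(e_0,\cdot)-K^n_\omega(e_0,\cdot)\|\le\varepsilon/3\text{ for all }i\ge n\big\}$$

are therefore closed, and they cover $\Omega$. By Baire's theorem, some $\Omega_n$ has an interior point $\omega$, which we now fix. On $\Omega_n$, the law after $n$ steps is within $\varepsilon/3$ of the invariant distribution. By continuity, there is $j_0$ such that

$$\|\mu_{\omega'}-\mu_\omega\|\le\varepsilon\qquad\text{for all }\omega'\in[\omega]_{j_0}. \tag{2}$$

*Step 2: a common minorant.* The bound (2) says nothing about events as rare as $\{\xi\in B_k\}$, so we convert it into a multiplicative bound. Write $\mu=\mu_\omega$, and choose $r$ such that

$$\int\mu(de)\,\|K^r_\omega(e,\cdot)-\mu\|\le\varepsilon^2/2.$$

Let $M(e,A)$ be the probability that $r$ steps from $e$ under $\omega$ end in $A$ and make no query in $D_j$. Fix $j\ge j_0$ so large that $\int\mu(de)M(e,\mathsf E)\ge1-\varepsilon^2/2$. By the coupling above, $K^r_{\omega'}\ge M$ for all $\omega'\in[\omega]_j$.

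Let $\ell(e,e')\in[0,1]$ be a jointly measurable density of $M(e,\cdot)\wedge\mu$ with respect to $\mu$. The choices of $r$ and $j$ give $\iint(1-\ell)\,d\mu\,d\mu\le\varepsilon^2$. By Markov's inequality, both sets

$$C:=\Big\{e:\int(1-\ell(e,z))\mu(dz)\le\varepsilon\Big\},\qquad C':=\Big\{e':\int(1-\ell(z,e'))\mu(dz)\le\varepsilon\Big\}$$

have $\mu$-measure at least $1-\varepsilon$. Because $st\ge s+t-1$ on $[0,1]^2$,

$$\int\ell(e,z)\ell(z,e')\mu(dz)\ge1-2\varepsilon\qquad\text{for }e\in C,\ e'\in C'.$$

Thus $K^{2r}_{\omega'}(e,\cdot)\ge(1-2\varepsilon)\mu(\cdot\cap C')$ for $e\in C$. Moreover, $\mu_{\omega'}(C)\ge1-2\varepsilon$ by (2). Invariance now gives

$$\mu_{\omega'}\ge\nu:=(1-2\varepsilon)^2\mu(\cdot\cap C')\qquad\text{for all }\omega'\in[\omega]_j, \tag{3}$$

and $\nu(\mathsf E)\ge1-5\varepsilon$.

*Step 3: estimators which are never biased upwards.* For $k>j$ and $Q\in\mathcal Q$, let $\omega[k,Q]$ be the problem obtained from $\omega$ by placing $Q$ on $B_k$. Let $Z_k$ be the integral of its likelihood outside $B_k$. This does not depend on $Q$, and $Z_k\ge2/3$. Define

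$$G_{k,n}(Q):=\frac{Z_k}{\lambda(B_k)}\ \nu K^n_{\omega[k,Q]}(\xi\in B_k).$$

This function is estimable. Indeed, we can run the algorithm for $n$ steps from $\nu/\nu(\mathsf E)$, answering queries in $B_k$ with $Y_1,Y_2,\ldots$ and simulating all other answers from the fixed problem $\omega$.

If $Q\in\mathcal Q_k$, then $\omega[k,Q]\in[\omega]_j$. By (3) and invariance,

$$G_{k,n}(Q)\le\frac{Z_k}{\lambda(B_k)}\pi_{\omega[k,Q]}(B_k)=\frac{Z_kF(Q)}{Z_k+\lambda(B_k)F(Q)}\le F(Q).$$

Since $\nu\ll\mu_{\omega[k,Q]}$, we also have

$$\lim_{n\to\infty}G_{k,n}(Q)=\nu(\mathsf E)\,\frac{Z_kF(Q)}{Z_k+\lambda(B_k)F(Q)}.$$

The functions $G_{k,n}\wedge2^k$ are estimable by Lemma 18. They are at most $F$ on all of $\mathcal Q$, because $F>2^k$ outside $\mathcal Q_k$. Letting $n\to\infty$ and then $k\to\infty$ shows that their supremum is at least $(1-5\varepsilon)F$. We conclude by repeating the construction along a sequence $\varepsilon\to0$. ∎

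The two-step minorisation in Step 2 is a variant of the classical construction of small sets [19, Section 5.2].

To show that a function is not estimable, we use the contamination argument of [16] in the following form. For any estimator,

$$Q(\{y\})\ge\theta\quad\Longrightarrow\quad\mathbb E_QH\ge\mathbb E_{\delta_y}\big[H\theta^N\big]. \tag{4}$$

Indeed, under $\delta_y$ the pair $(N,H)$ is a function of $U$. Under $Q$, that many draws all equal $y$ with conditional probability at least $\theta^N$. From now on, $m=m(Q)$ denotes the mean of a law on $\mathbb R$.

**Corollary 5.** *If $\lambda$ is not supported on a finite set, none of the following models admits an exact algorithm:*

(a) *all integrable laws with $m>0$, and $F=m$;*

(b) *all integrable laws, and $F=e^m$;*

(c) *all integrable laws on $(0,\infty)$, and $F=1/m$.*

*Proof.* In each case, for every $p\in(0,1)$ the model contains a law $Q=(1-p)\delta_1+p\delta_{y}$ with $F(Q)=F(\delta_1)/2$. For an unbiased estimator, this contradicts (4) as $p\to0$. Apply Theorem 4. ∎

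**Remark 6.** Theorem 4 is false when $\mathsf X$ is finite. In model (a), add up queries at $x$ until the sum $S_x$ is positive, and let $\tau_x$ be their number. Wald's identity gives $\mathbb ES_x=L(x)\mathbb E\tau_x<\infty$. Hence $S_x\prod_{y\ne x}\tau_y$ is positive, with mean proportional to $L(x)$, and can be used in (1). Wald's identity is used similarly in [12]. Theorem 4 shows that on an infinite space nothing is gained from such an unknown common factor.

**Remark 7.** Corollary 5 does not rely on discontinuous problems. Let $\lambda$ have a positive density on $\mathbb R^d$. Take disjoint balls $A_k$ tending to infinity, with $\lambda(A_k)\le4^{-k}$. Take smooth functions $0\le\chi_k\le1$, supported in $A_k$ and equal to one on smaller balls $B_k$. Let $\omega$ now stand for the problem with $Q_x=(1-\chi_k(x))Q_*+\chi_k(x)\omega_k$ on $A_k$. In the proof, put $D_j=\bigcup_{k>j}A_k$, and let $Z_k$ be the integral outside $A_k$. The normalising constant of $\omega[k,Q]$ lies between $Z_k$ and $Z_k+4^{-k}(1\vee F(Q))$, and the rest is unchanged. So no algorithm is exact even for these problems, all of which have $L\in C^\infty$.

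**Remark 8.** A query may also carry a parameter chosen by the algorithm, such as a random seed, a discretisation level or a subsample. Each $Q$ is then a kernel from parameters to answers. If estimators are given the same choice, Theorem 4 and Lemma 18 hold with the same proofs. This covers algorithms which use common random numbers at different points.

## 3. Optimality of the pseudo-marginal algorithm

We next compare the pseudo-marginal algorithm with methods which need not be exact. To isolate the cost of the noise from the cost of exploring $\mathsf X$, we bound the likelihood. In the rest of the paper, $\lambda$ has no atoms.

**Condition 9.** There is $\kappa<\infty$ such that $1\le F\le\kappa$, and $\mathcal Q$ is separable in total variation.

Separability holds when $\mathcal Q$ is countable, and more generally when its members have densities with respect to one $\sigma$-finite measure.

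A *method with budget $n$* makes adaptive queries, at most $n$ on average in every problem, and returns a random probability measure $\hat\pi$ on $\mathsf X$. Examples are the output of an exact, approximate or adaptive chain, a weighted particle system, and a fitted surrogate posterior. Define

$$V_*:=\liminf_{n\to\infty}\ n\inf_{\text{methods}}\ \sup_\omega\ \sup_{|f|\le1}\mathbb E\big(\hat\pi(f)-\pi_\omega(f)\big)^2,$$

where the infimum is over methods with budget $n$. Define also

$$C_*:=\inf\ \Big(\sup_Q\mathbb E_QN\Big)\Big(\sup_Q\mathbb E_QH^2\Big),$$

where the infimum is over unbiased estimators of $F$ for which both factors are finite, and $\inf\emptyset=\infty$.

**Theorem 10.** *Under Condition 9,*

$$\frac{C_*}{4\kappa^2}\le V_*\le16\,C_*.$$

*The upper bound does not require separability.*

*Proof.* For the upper bound, take an unbiased estimator with $\mathbb E_QN\le c$ and $\mathbb E_QH^2\le s$. Draw $l=\lfloor n/c\rfloor$ points $X_i\sim\lambda$ with estimates $H_i$, and return $\hat\pi\propto\sum_iH_i\delta_{X_i}$, or $\lambda$ if all $H_i$ vanish. With $Z=\lambda(L)\ge1$, the error $\Delta=\hat\pi(f)-\pi(f)$ satisfies $|\Delta|\le2$ and

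$$Z\Delta=\frac1l\sum_iH_i\big(f(X_i)-\pi(f)\big)+\Delta\Big(Z-\frac1l\sum_iH_i\Big).$$

Each term has $L^2$ norm at most $2\sqrt{s/l}$. Hence $V_*\le16cs$.

For the lower bound, fix $V>V_*$ and $c>0$, and put $s:=\kappa^2\big(\sqrt{V/c}+\sqrt\kappa\big)^2$. We construct an unbiased estimator with

$$\mathbb E_QN\le2c,\qquad\mathbb E_QH^2\le2s\qquad\text{for all }Q\in\mathcal Q. \tag{5}$$

This suffices, because $4cs\to4\kappa^2V$ as $c\to0$.

*Step 1: a finite class with a prior.* As in direct sum arguments in query complexity, we hide the unknown law among many simulated ones. Let $\mathcal Q_0\subset\mathcal Q$ be finite, and let $\rho$ be a strictly positive probability on $\mathcal Q_0$. Along a sequence $n\to\infty$, there are methods with budget $n$ and mean square error at most $V/n$.

Split $\mathsf X$ into $l=\lceil n/c\rceil$ cells of equal $\lambda$-measure, and assign to them laws $Q_1,\ldots,Q_l$ drawn independently from $\rho$. Run the method on this problem. Let $N_i$ be the number of queries in cell $i$. Let $\hat\pi_i$ and $\pi_i=F(Q_i)/\sum_jF(Q_j)$ be its estimated and true masses. Averaging the error bound over functions $f$ with independent random signs on the cells gives

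$$\mathbb E\sum_i(\hat\pi_i-\pi_i)^2\le V/n. \tag{6}$$

Now define an estimator. Choose a cell $I$ uniformly, and draw the laws of the other cells from $\rho$. Run the method, answering queries in cell $I$ with $Y_1,Y_2,\ldots$, and return $H:=l\rho(F)\hat\pi_I$. When the law of the input is itself drawn from $\rho$, this reproduces the experiment above, with $I$ independent of it. Therefore

$$\sum_Q\rho(Q)\mathbb E_QN=\frac1l\,\mathbb E\sum_iN_i\le c.$$

By (6), Minkowski's inequality and $\sum_i\pi_i^2\le\kappa/l$,

$$\sum_Q\rho(Q)\mathbb E_QH^2=l\rho(F)^2\,\mathbb E\sum_i\hat\pi_i^2\le\kappa^2\big(\sqrt{lV/n}+\sqrt\kappa\big)^2\longrightarrow s.$$

Finally, apply the error bound to the indicator of the cells with law $Q$. Together with the law of large numbers, this gives

$$\rho(Q)\mathbb E_QH=\rho(F)\,\mathbb E\sum_{i:Q_i=Q}\hat\pi_i=\rho(F)\,\mathbb E\sum_{i:Q_i=Q}\pi_i+O(n^{-1/2})\longrightarrow\rho(Q)F(Q).$$

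Pass to a subsequence along which $\mathbb E_QN$ and $\mathbb E_QH^2$ converge for each $Q\in\mathcal Q_0$. Lemma 19 in Appendix B yields an estimator which is unbiased on $\mathcal Q_0$ and satisfies

$$\sum_Q\rho(Q)J(Q)\le2,\qquad\text{where }J(Q):=\frac{\mathbb E_QN}c+\frac{\mathbb E_QH^2}s. \tag{7}$$

*Step 2: removing the prior.* Estimators can be mixed. So the finite vectors $J$ of estimators unbiased on $\mathcal Q_0$ form a convex subset of $[0,\infty)^{\mathcal Q_0}$. Suppose it misses $\{v:\max v<2+\delta\}$ for some $\delta>0$. A separating hyperplane then gives a probability $\rho$ with $\rho(J)\ge2+\delta$ for all these $J$. Mixing $\rho$ with a small multiple of the uniform distribution contradicts (7). Hence, for each $\delta>0$, some estimator unbiased on $\mathcal Q_0$ has $\max J<2+\delta$.

Now let $\mathcal Q_0$ be countable. Take such an estimator for its first $j$ members, with $\delta=1/j$. Replace it by $(N\wedge n,(H\wedge n)\mathbb I\{N\le n\})$, with $n$ so large that the bias on these members is at most $1/j$. Lemma 19, applied as $j\to\infty$, gives an estimator which is unbiased and satisfies (5) on $\mathcal Q_0$.

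*Step 3: separable classes.* Suppose an estimator satisfies (5) on a set of laws. It then does so on the total variation closure of that set, because $\mathbb E_Q[N\wedge n]$ and $\mathbb E_Q[(H\wedge n)^2;N\le n]$ are continuous in $Q$. On the closure,

$$0\le\mathbb E_QH-\mathbb E_Q[H\wedge n;N\le n]\le2s/n+\sqrt{4cs/n},$$

so $Q\mapsto\mathbb E_QH$ is continuous there. Applying Step 2 to a convergent sequence in $\mathcal Q$ together with its limit shows that $F$ is continuous. Applying it to a countable dense subset then gives an estimator which is unbiased and satisfies (5) on all of $\mathcal Q$. ∎

We write $\operatorname{var}(f,\tilde P)$ for the asymptotic variance of ergodic averages of $f$, as in [3].

**Corollary 11.** *Assume Condition 9 and let $V>V_*$. There is an unbiased estimator which uses at most $8\kappa^2V$ queries on average, and whose weights have variance at most one. The resulting pseudo-marginal algorithm with proposal $\lambda$ satisfies*

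$$(\text{mean number of queries per iteration})\times\operatorname{var}(f,\tilde P)\le128\,\kappa^3V$$

*for every problem and every $f:\mathsf X\to[-1,1]$.*

*Proof.* By Theorem 10, some unbiased estimator has $\mathbb E_QN\le c$ and $\mathbb E_QH^2\le s$, with $cs\le4\kappa^2V$. The average $\bar H$ of $\lceil s\rceil\le2s$ copies has variance at most one and mean cost at most $8\kappa^2V$.

Under the proposal, $w:=\bar H/\lambda(L)$ has mean one and $\mathbb Ew^2\le2\kappa$. Let primes denote an independent proposal. The variational formula for the asymptotic variance of a reversible chain (see [8, Section 2]) gives

$$\operatorname{var}(f,\tilde P)+\operatorname{var}_\pi(f)=\sup_g\ \mathbb E\big[2ww'(f-f')(g-g')-(w\wedge w')(g-g')^2\big].$$

Maximising pointwise in $g-g'$ bounds this by $\mathbb E[ww'(w\vee w')(f-f')^2]\le8\mathbb Ew^2\le16\kappa$. ∎

## 4. Exact algorithms when the estimates are signed

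Let $T:[0,\infty)\to[0,1]$ be nonincreasing and right-continuous, with $T=1$ on $[0,1)$. Consider the model

$$\mathcal S_T:=\big\{Q:\ 0<m<\infty,\ \ Q(|Y/m-1|>t)\le T(t)\text{ for all }t\ge0\big\},\qquad F=m.$$

Only the relative error is controlled, so the order of magnitude of $m$ is unknown. Put

$$\Lambda:=\int_0^\infty\sqrt{T(t)}\,dt.$$

Since $t\sqrt{T(t)}\le\int_0^t\sqrt T$, we have $\operatorname{var}_Q(Y/m)\le2\int_0^\infty tT(t)\,dt\le\Lambda^2$.

**Theorem 12.**

(i) *The model $\mathcal S_T$ admits an exact algorithm if and only if $\int_0^\infty T(t)\,dt<\infty$.*

(ii) *Suppose $\Lambda<\infty$. For every integer $b\ge(60\Lambda)^2$, there is a nonnegative unbiased estimator of $m$ on $\mathcal S_T$ with*

$$\mathbb E_QN\le116\,b,\qquad\operatorname{var}_Q(H/m)\le62\,\Lambda^2/b.$$

*Moreover, as $b\to\infty$, uniformly on $\mathcal S_T$,*

$$\mathbb E_QN\le(1+o(1))\,b,\qquad\operatorname{var}_Q(H/m)\le\frac{\operatorname{var}_Q(Y/m)+o(1)}b.$$

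(iii) *The submodel $\{Q\in\mathcal S_T:1/2\le m\le1\}$ has $V_*<\infty$ if and only if $\Lambda<\infty$.*

The construction stops the random walk $S_n:=Y_1+\cdots+Y_n$ at $\tau:=\min\{n\ge1:S_n>0\}$. This gives a positive variable with mean $m\,\mathbb E\tau$, and the task is to remove the unknown factor $\mathbb E\tau$. We use two known results. The first is the Sparre Andersen–Spitzer identity [13, Section XII.7], which for $m>0$ reads

$$\log\mathbb E\tau=\sum_{n\ge1}\frac{\mathbb P(S_n\le0)}n. \tag{8}$$

The second is Huber's linear Bernoulli factory [15, Theorem 1]. Given $C>1$ and a coin with unknown probability $p\le1/(2C)$, it simulates a coin with probability $Cp$, using at most $19C$ tosses on average.

**Proposition 13.** *Let $\mathcal Q$ be a set of integrable laws with positive means. Suppose there are summable constants $\phi_k\in(0,1/4]$, $k\ge0$, such that*

$$\mathbb P_Q(S_n\le0)\le\phi_k\qquad\text{for all }Q\in\mathcal Q\text{ and }2^k\le n<2^{k+1}.$$

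*Then, for any summable $u_k\in(0,1]$, there is a nonnegative unbiased estimator of $m$ with*

$$\mathbb E_QH^2\le\mathbb E_QY^2\,\exp\Big(\sum_k\phi_k+4\sum_k\frac{\phi_k^2}{u_k}\Big),\qquad\mathbb E_QN\le\exp\Big(\sum_k\phi_k\Big)+19\sum_k\frac{2^ku_k}{\phi_k}.$$

*Proof.* Put

$$a_k:=\sum_{2^k\le n<2^{k+1}}\frac{\mathbb P(S_n\le0)}n\le\phi_k.$$

By (8) and Wald's identity,

$$m=\mathbb ES_\tau\prod_{k\ge0}e^{-a_k}. \tag{9}$$

We can toss a coin with probability $a_k$ as follows. Choose $n$ uniformly among the integers in $[2^k,2^{k+1})$, simulate a fresh copy of $S_n$, and declare heads with probability $(2^k/n)\mathbb I\{S_n\le0\}$. Among a Poisson$(1)$ number of such coins, at least one shows heads with probability $1-e^{-a_k}\le\phi_k$. This compound coin takes at most $2^{k+1}$ draws on average.

Applied to the compound coin, the factory with $C=1/(2\phi_k)$ gives a Bernoulli variable $I_k$ with mean $(1-e^{-a_k})/(2\phi_k)$. By Wald's identity, it uses at most $19\cdot2^k/\phi_k$ draws on average.

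Let $A_k$ be independent Bernoulli$(u_k)$ variables, generated from $U$. Using independent draws for $S_\tau$ and for each $I_k$, define

$$R_k:=1-2\phi_k+\frac{2\phi_k}{u_k}A_k(1-I_k),\qquad H:=S_\tau\prod_{k\ge0}R_k.$$

We generate $I_k$ only if $A_k=1$. This happens for finitely many $k$, so the procedure terminates, and the bound on $\mathbb EN$ follows.

Each $R_k$ is positive, with $\mathbb ER_k=e^{-a_k}$ and $\mathbb ER_k^2\le1+4\phi_k^2/u_k$. The partial products are dominated by $\prod_k(1+2\phi_kA_k/u_k)$, whose mean $\prod_k(1+2\phi_k)$ is finite. Hence $\mathbb EH=m$ by (9). Finally, $0<S_\tau\le Y_\tau$, so

$$\mathbb ES_\tau^2\le\mathbb E\sum_{i\le\tau}Y_i^2=\mathbb E\tau\,\mathbb EY^2.$$

The bound on $\mathbb EH^2$ follows from independence and Fatou's lemma. ∎

*Proof of Theorem 12.* For the positive statements, we apply Proposition 13 to averages of $b$ draws. We therefore need bounds $\phi_k$ on $\mathbb P(S_n\le0)$ for $2^kb\le n<2^{k+1}b$. With the centred variables $D_i:=1-Y_i/m$, this probability equals $\mathbb P(\sum_{i\le n}D_i\ge n)$.

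(i) Suppose $\int T<\infty$. Take $b$ so large that $\int_b^\infty T\le1/2$, and let $n\ge b$. When clipped to $[-n,n]$, the variable $D_i$ has mean at most $1/2$ and second moment at most $2\int_0^ntT(t)\,dt$. By Chebyshev's inequality,

$$\mathbb P(S_n\le0)\le nT(n)+\frac8n\int_0^ntT(t)\,dt\le\frac{10}n\int_0^ntT(t)\,dt.$$

We may thus take $\phi_k:=10(2^kb)^{-1}\int_0^{2^{k+1}b}tT(t)\,dt$. Summing under the integral gives

$$\sum_k\phi_k\le40\int_0^\infty\min\{1,t/b\}\,T(t)\,dt,$$

which is at most $1/4$ for large $b$. Proposition 13 with $u_k=\phi_k$ shows that $m$ is estimable.

Suppose instead that $\int T=\infty$, and let $p\in(0,1/2)$. Choose $M$ such that the variable $D\ge0$ with

$$\mathbb P(D>t)=\min\{T(t),p\}\,\mathbb I\{t<M\}$$

has mean $1-p$. Put $Y=1$ when $D=0$, and $Y=(1-D)/2$ otherwise. Then $m=1/2$, and $\mathbb P(|Y/m-1|>t)=\mathbb P(D>t)$ for $t\ge1$. So the law of $Y$ belongs to $\mathcal S_T$, as does $\delta_1$. For an unbiased estimator, (4) would give $1/2\ge\mathbb E_{\delta_1}[H(1-p)^N]$, and the right-hand side tends to one as $p\to0$. By Theorem 4, no exact algorithm exists.

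(ii) The Fuk–Nagaev inequality [20] states that independent centred variables with total variance at most $v$ satisfy

$$\mathbb P\Big(\sum_iD_i\ge x\Big)\le\sum_i\mathbb P(D_i>y)+\Big(\frac{ev}{xy}\Big)^{x/y}\qquad\text{for }x,y>0.$$

Use it with $x=n$, $y=n/2$ and $v=n\Lambda^2$. Writing $\delta:=\Lambda/\sqrt b\le1/60$, we may take

$$\phi_k:=2^{k+1}b\,T(2^{k-1}b)+\big(2e\delta^22^{-k}\big)^2.$$

The integral of $\sqrt T$ over $[2^{k-2}b,2^{k-1}b]$ is at least $2^{k-2}b\sqrt{T(2^{k-1}b)}$. Therefore

$$\eta:=\sum_{k\ge0}\sqrt{2^k\phi_k}\le\frac{4\sqrt2}{\sqrt b}\int_{b/4}^\infty\sqrt{T(t)}\,dt+19\delta^2.$$

It follows that $\eta\le6\delta\le1/10$, and that $\eta/\delta\to0$ as $b\to\infty$.

We balance variance against cost, as in [23], by choosing $u_k:=2^{-k/2}\phi_k^{3/2}/\delta$. Then

$$\sum_k\phi_k\le\eta^2,\qquad\sum_ku_k\le\frac{\eta^3}\delta\le1,\qquad\sum_k\frac{\phi_k^2}{u_k}=\delta\eta,\qquad\sum_k\frac{2^ku_k}{\phi_k}=\frac\eta\delta.$$

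Proposition 13 gives

$$\frac{\mathbb E_QH^2}{m^2}\le\Big(1+\frac{\operatorname{var}_Q(Y/m)}b\Big)e^{\eta^2+4\delta\eta},\qquad\mathbb E_QN\le b\Big(e^{\eta^2}+\frac{19\eta}\delta\Big).$$

The first bound is at most $e^{61\delta^2}\le1+62\delta^2$, and the second is at most $116b$. The asymptotic statements follow from $\eta=o(\delta)$.

(iii) If $\Lambda<\infty$, then $C_*<\infty$ by (ii), and $V_*<\infty$ by Theorem 10 applied to $2F$.

Conversely, suppose $V_*<\infty$. For $k\ge1$, put

$$p_k:=4^{-k},\qquad t_k:=\sup\{t:T(t)\ge p_k\},\qquad M_k:=\tfrac12\min\{t_k,4^k\},$$

and let $Q_k:=(1-p_k)\delta_1+p_k\delta_{1-M_k}$. Its mean is $1-p_kM_k\in[1/2,1]$. The relative error is at most one at the first atom, and at most $2M_k\le t_k$ at the second. Hence $Q_k\in\mathcal S_T$.

Apply Theorem 10 to the countable class $\{\delta_1,Q_1,Q_2,\ldots\}$. It yields an estimator which is unbiased on this class, with finite mean cost and second moment. By (4),

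$$p_kM_k\le\mathbb E_{\delta_1}\big[H\big(1-(1-p_k)^N\big)\big]\le\mathbb E_{\delta_1}\big[H\min\{1,p_kN\}\big]. \tag{10}$$

Multiply by $2^k$ and sum over $k$. Because $\sum_k\min\{2^k,2^{-k}N\}\le4\sqrt N$, we obtain

$$\sum_{k\ge1}\min\{2^{-k}t_k,2^k\}\le8\,\mathbb E_{\delta_1}\big[H\sqrt N\big]\le8\big(\mathbb E_{\delta_1}H^2\ \mathbb E_{\delta_1}N\big)^{1/2}<\infty.$$

Thus $t_k<4^k$ for large $k$. As $t_k$ is nondecreasing, $\sum_k2^{-k}t_k<\infty$. Finally,

$$\Lambda=\int_0^1\operatorname{Leb}\{t:T(t)\ge v^2\}\,dv\le\sum_{k\ge1}2^{-k}t_k<\infty.\qquad∎$$

The most useful case is that of a moment bound.

**Corollary 14.** *Let $\sigma\ge1$. Consider the laws with $m>0$ and $\mathbb E_Q|Y/m-1|^\beta\le\sigma^\beta$, and let $F=m$.*

(i) *If $\beta>1$, an exact algorithm exists.*

(ii) *If $\beta>2$, there is a nonnegative unbiased estimator with $\operatorname{var}_Q(H/m)\le1$ and $\mathbb E_QN\le C_\beta\sigma^2$, where $C_\beta$ depends only on $\beta$.*

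(iii) *If $\beta=2$, then $V_*=\infty$, even when $1/2\le m\le1$.*

*Proof.* These laws belong to $\mathcal S_T$ with $T(t)=\min\{1,(\sigma/t)^\beta\}$. This function is integrable for $\beta>1$, and $\Lambda=\sigma\beta/(\beta-2)$ for $\beta>2$. For $\beta=2$ we have $\Lambda=\infty$. The laws $Q_k$ above then have relative variance at most $4p_kM_k^2\le p_kt_k^2=\sigma^2$, so the proof of Theorem 12(iii) applies within the moment class. ∎

**Remark 15.** The estimator occasionally makes very many queries, and this cannot be avoided. If $T>0$ everywhere, then $M_k\to\infty$, and (10) forces $\mathbb E_{\delta_1}[HN]=\infty$ for every unbiased estimator on $\mathcal S_T$. So $H$ and $N$ cannot both have finite variance throughout the model.

## 5. Exact algorithms with estimates of a log-likelihood or a normalising constant

By Corollary 14, it is now enough to find a *signed* unbiased estimator with a bounded relative moment of order above two. We use randomly truncated series, as in the generalised Poisson estimator [11] and the geometric series of [18]. Throughout, $G$ is an independent variable with $\mathbb P(G\ge k)=2^{-k}$ for $k\ge0$, and $\|\cdot\|_p$ is the $L^p$ norm.

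With $T$ as in Section 4, let $\mathcal L_T$ be the set of integrable laws such that $Q(|Y-m|>t)\le T(t)$ for all $t\ge0$.

**Theorem 16.** *Let $F=e^m$.*

(i) *There is a universal constant $C$ with the following property. For each $\sigma>0$, the class of laws with $\mathbb E_Qe^{|Y-m|/\sigma}\le2$ admits a nonnegative unbiased estimator of $e^m$ with*

$$\operatorname{var}_Q(He^{-m})\le1,\qquad\mathbb E_QN\le C(1+\sigma^2).$$

(ii) *The model $\mathcal L_T$ admits an exact algorithm if and only if $T(t)\le c_1e^{-c_2t}$ for some $c_1,c_2>0$.*

*Proof.* (i) Expanding the exponential gives $\mathbb Ee^{\theta(Y-m)}\le1+\theta^2\sigma^2$ for $|\theta|\le1/\sigma$. Let $\bar Y_0,\bar Y_1,\ldots$ be independent averages of $b:=\lceil81\sigma^2\rceil$ draws. Since $b\ge9\sigma$, we may take $\theta=\pm9/b$ to get $\mathbb Ee^{9|\bar Y_0-m|}\le2e$. In particular, $\|\bar Y_0-m\|_3\le1$. Define

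$$\hat Y:=e^{\bar Y_0}\sum_{k=0}^G\frac{2^k}{k!}\prod_{i=1}^k(\bar Y_i-\bar Y_0).$$

Given $\bar Y_0$, the $k$th product has $L^3$ norm at most $(1+|\bar Y_0-m|)^k$. By Minkowski's inequality,

$$\mathbb E|\hat Y|^3\le e^{3m}\,\mathbb Ee^{6+9|\bar Y_0-m|}\le2e^7e^{3m}.$$

The same bound allows termwise integration, so $\mathbb E[\hat Y\mid\bar Y_0]=e^{\bar Y_0}e^{m-\bar Y_0}=e^m$.

The law of $\hat Y$ therefore satisfies the assumption of Corollary 14(ii), with $\beta=3$ and a universal moment bound. Each copy of $\hat Y$ takes $2b$ draws on average. The bound on the total cost follows from Wald's identity.

(ii) If $T$ decays exponentially, then $\mathcal L_T$ is contained in the class of (i) for large $\sigma$.

Conversely, an exact algorithm yields an unbiased estimator by Theorem 4. Choose $n\ge1$ such that $\gamma:=\mathbb E_{\delta_0}[H;N\le n]>0$. For $t\ge2$, put $p:=\min\{T(t),1/t\}$ and $Q:=p\delta_0+(1-p)\delta_{-t}$. The deviation from the mean is at most $t$ at the first atom and at most one at the second, so $Q\in\mathcal L_T$. Also $m\le1-t$. By (4), $\gamma p^n\le e^{1-t}$. For large $t$ this forces $p=T(t)$, and so $T$ decays exponentially. ∎

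For normalising constants, we impose on the raw estimates a moment condition of the form used for weights in [3, Section 7.1].

**Theorem 17.** *Let $\alpha>0$, $\beta>2$ and $M<\infty$. Consider the laws on $(0,\infty)$ for which $W:=Y/m$ satisfies $\mathbb E_Q[W^{-\alpha}\vee W^\beta]\le M$. On this class there is a nonnegative unbiased estimator of $1/m$ with $\operatorname{var}_Q(mH)\le1$, whose mean cost is bounded in terms of $\alpha$, $\beta$ and $M$.*

*Proof.* Let $\bar Y$ be an average of $b\ge2\beta/\alpha$ draws, and put $\bar W=\bar Y/m$. The arithmetic–geometric mean inequality and Jensen's inequality give

$$\mathbb E\bar W^{-2\beta}\le\big(\mathbb EW^{-2\beta/b}\big)^b\le M^{2\beta/\alpha}.$$

By the Marcinkiewicz–Zygmund inequality, $\bar W\to1$ in $L^\beta$ as $b\to\infty$, uniformly over the class. Together with the last bound, this shows that $1/\bar W\to1$ in the same sense. We may therefore fix $b$ such that independent copies satisfy $\|1/\bar W\|_\beta\le2$ and $\|1-\bar W'/\bar W\|_\beta\le1/4$.

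With all the averages independent, define

$$\hat Y:=\frac1{\bar Y_0}\sum_{k=0}^G2^k\prod_{i=1}^k\Big(1-\frac{\bar Y_i'}{\bar Y_i}\Big).$$

Then $\|m\hat Y\|_\beta\le2\sum_k2^{-k}=4$. Writing $\zeta:=\mathbb E[1/\bar Y]$, we have $|1-m\zeta|\le1/4$ and

$$\mathbb E\hat Y=\zeta\sum_{k\ge0}(1-m\zeta)^k=\frac1m.$$

Each copy of $\hat Y$ takes $3b$ draws on average. Apply Corollary 14(ii). ∎

## 6. Concluding remarks

The estimators of Corollaries 11 and 14(ii), and of Theorems 12(ii), 16(i) and 17, produce weights with uniformly bounded second moments. They can be used in (1) with any proposal. If the marginal algorithm has a spectral gap, then every $f\in L^2(\pi)$ has finite asymptotic variance under the resulting chain [8, Section 4.4], and so satisfies a central limit theorem.

Theorems 4 and 10 concern methods which must work without knowing how the laws $Q_x$ at different points are related. They do not restrict algorithms which exploit such a relation, for instance through gradients or exact simulation from the statistical model. They also do not cover sign-corrected averages [18, 22], which estimate expectations but do not produce samples from $\pi$. Theorem 10 is a worst-case statement.

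The estimators in these two theorems are obtained nonconstructively. Those of Sections 4 and 5 are explicit, but they need the tail or moment bound as an input, and we have not optimised their constants.

## Appendix A: Lemma for Section 2

The following lemma combines the greedy approximation of Keane and O'Brien [17], extended to several coins in [21], with the Bernoulli race of [10]. Approximation from below also governs nonnegative estimation in the different sampling model of [6].

**Lemma 18.** *If $G_1,G_2,\ldots$ are estimable and $\sup_jG_j$ is finite on $\mathcal Q$, then $\sup_jG_j$ is estimable. If $G$ is estimable and $c>0$, then $G\wedge c$ is estimable.*

*Proof.* A convergent series of estimable functions with nonnegative coefficients is estimable: select the $j$th term with probability $2^{-j}$, and multiply its estimate by $2^j$. Since $\mathbb E_QH=\sup_n\mathbb E_Q[H\wedge n]$, we may assume that each $G_j$ has a bounded estimator $H_j$.

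The functions $M_k:=(1-2^{-k})\max_{j\le k}G_j$, with $M_0:=0$, increase to $\sup_jG_j$. It suffices to show that each $M_k-M_{k-1}$ is estimable. This difference equals $h(G_1,\ldots,G_k)$, where $h$ is continuous and homogeneous of degree one on $[0,\infty)^k$, and $h(t)\ge2^{-k}\max_jt_j$.

On the probability simplex, $h$ is continuous and strictly positive. The Bernstein polynomials of $h/2$ have nonnegative coefficients and converge uniformly, so one of them lies between $h/4$ and $3h/4$. Subtract it, and repeat with the remainder, which is again continuous and strictly positive. This gives

$$h(p)=\sum_{\gamma\in\mathbb N_0^k}c_\gamma\,p_1^{\gamma_1}\cdots p_k^{\gamma_k}\qquad\text{on the simplex, with }c_\gamma\ge0.$$

Put $S:=\sum_{j\le k}G_j$ and $p_j:=G_j/S$. It remains to estimate $Sp_1^{\gamma_1}\cdots p_k^{\gamma_k}$, understood as zero when $S=0$.

First estimate $S$, and return zero if the estimate is zero. Almost surely, we continue only if $S(Q)>0$. We can then draw an index with law $p$: choose $j$ uniformly, accept it with probability $H_j/B$, and repeat until acceptance. Here each $H_j$ is a fresh estimate and $B$ is a common bound for $H_1,\ldots,H_k$. Draw $\sum_j\gamma_j$ such indices. Return the estimate of $S$ if they spell a fixed word containing each letter $j$ exactly $\gamma_j$ times, and return zero otherwise.

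For the second claim, let $\bar H_n$ be the average of $n$ independent estimates of $G$. Jensen's inequality and the law of large numbers give $G\wedge c=\sup_n\mathbb E_Q[\bar H_n\wedge c]$, so the first claim applies. ∎

## Appendix B: Lemma for Section 3

We use the following form of Komlós's theorem [7, Lemma A1.1]. For any sequence of finite nonnegative measurable functions $g_j$ on a probability space, there are finite convex combinations of $g_j,g_{j+1},\ldots$ which converge almost everywhere in $[0,\infty]$ as $j\to\infty$.

**Lemma 19.** *Let $\mathcal Q_0$ be countable, and let $(N_j,H_j)$ be estimators with $\mathbb E_QN_j$ and $\mathbb E_QH_j^2$ finite on $\mathcal Q_0$. Suppose that for each $Q\in\mathcal Q_0$,*

$$\mathbb E_QH_j\to F(Q),\qquad\limsup_j\mathbb E_QN_j\le c(Q)<\infty,\qquad\limsup_j\mathbb E_QH_j^2\le s(Q)<\infty.$$

*Then there is an estimator with $\mathbb E_QH=F(Q)$, $\mathbb E_QN\le c(Q)$ and $\mathbb E_QH^2\le s(Q)$ for all $Q\in\mathcal Q_0$.*

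*Proof.* For $i=0,1,2$ and $n\ge0$, let $g^{(i)}_{j,n}(y_1,\ldots,y_n)$ be the integral of $H_j^i\,\mathbb I\{N_j=n\}$ over $U$, with $H_j^0:=1$. Then

$$\sum_ng^{(0)}_{j,n}(y_1,\ldots,y_n)\le1,\qquad\big(g^{(1)}_{j,n}\big)^2\le g^{(0)}_{j,n}\,g^{(2)}_{j,n}. \tag{11}$$

For each $j$, regard these as a single function on $\{0,1,2\}\times\bigsqcup_n\mathsf Y^n$. Equip this space with a mixture, with positive weights, of the measures $Q^{\otimes n}$ on its components, for $Q\in\mathcal Q_0$. Convex combinations correspond to mixtures of estimators, and those in Komlós's theorem preserve the hypotheses. We may thus assume that $g^{(i)}_{j,n}$ converges almost everywhere to $g^{(i)}_n:=\liminf_jg^{(i)}_{j,n}$.

Fix $Q\in\mathcal Q_0$. Fatou's lemma gives

$$\sum_nn\int g^{(0)}_n\,dQ^{\otimes n}\le c(Q),\qquad\sum_n\int g^{(2)}_n\,dQ^{\otimes n}\le s(Q). \tag{12}$$

The limits satisfy the first inequality in (11) everywhere, and the second almost everywhere.

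For $i=0,1$ and fixed $n$, the sequence $g^{(i)}_{j,n}$ is bounded in $L^2(Q^{\otimes n})$ by (11), so it converges in $L^1$. The terms with $n>r$ have total integral at most $\mathbb E_QN_j/r$ when $i=0$, and at most $(\mathbb E_QH_j^2\,\mathbb E_QN_j/r)^{1/2}$ when $i=1$. These bounds vanish as $r\to\infty$, uniformly in $j$. Hence

$$\sum_n\int g^{(0)}_n\,dQ^{\otimes n}=1,\qquad\sum_n\int g^{(1)}_n\,dQ^{\otimes n}=F(Q). \tag{13}$$

Define

$$N:=\min\Big\{r:\sum_{n\le r}g^{(0)}_n(Y_1,\ldots,Y_n)\ge U\Big\},\qquad H:=\frac{g^{(1)}_N}{g^{(0)}_N}(Y_1,\ldots,Y_N),$$

with $H:=0$ where the ratio is undefined or infinite. Given the draws, $N=n$ with probability $g^{(0)}_n$. By (11), $g^{(1)}_n$ vanishes almost everywhere on $\{g^{(0)}_n=0\}$. So (13) shows that $N$ is finite and $H$ is unbiased. The two moment bounds follow from (11) and (12). ∎
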